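\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{cons}[theo]{Construction}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{examples}[theo]{Examples}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZQ}{\mathbb{Z}Q}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\fSp}{\mathsf{fSp}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\T}{\mathcal{T}}
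\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title[Rouquier dimension of quiver representations]{The Rouquier dimension of quiver representations over regular rings and ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Rouquier dimension of the derived category of a finite acyclic quiver over an arbitrary commutative regular ring of finite Krull dimension $d$. It is $d$ if every component of the quiver is Dynkin, and $d+1$ otherwise. No ground field is needed, and the same formula holds over commutative ring spectra with even regular homotopy, such as complex $K$-theory and the Lubin--Tate theories. For a finite poset the dimension is at least $d$, with equality precisely when the Euler form is positive definite. The upper bound comes from resolving a representation by the objects of the Auslander--Reiten quiver, lifted to the sphere spectrum. The lower bound is an instance of a general inequality between the dimension of a linear triangulated category and that of its localizations.
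\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dimension of a triangulated category, introduced by Rouquier \cite{Rou08}, is the least number of cones needed to build every object from a single one, with sums, shifts and summands free of charge. For regular commutative rings it recovers the Krull dimension \cite{Rou08,Ola23a,Ola23b}, in agreement with Orlov's conjecture \cite{Orl09}. For path algebras over a field $k$ it recovers Gabriel's dichotomy: $\Db(kQ)$ has dimension $0$ when $Q$ is Dynkin and dimension $1$ otherwise (see \cite{CYZ08} for the general zero-dimensional case).

We are concerned with the common generalization of these two computations. Let $R$ be a commutative regular ring of Krull dimension $d$, and let $Q$ be a finite acyclic quiver with at least one arrow. The path algebra $RQ$ has global dimension $d+1$, and known results \cite{KK06,Ola23b,Mif25} give
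\begin{equation}\label{eq:gap}
d\ \leq\ \dim \Db(RQ)\ \leq\ d+1 .
\end{equation}
The problem is to decide which value is taken. If $R$ is smooth over a field, one can resolve the diagonal of $R$ and apply Gabriel's theorem over that field, as in \cite{Rou08,EL21}; this gives the value $d$ for Dynkin quivers. The argument has no counterpart without a ground field. Already over $\Z$ the quiver $A_2$ has infinitely many indecomposable lattices, and the quiver $A_3$ contains wild classification problems. Subcategories of these derived categories and rigid lattices are well understood \cite{AS16,CB96}, but to our knowledge \eqref{eq:gap} had not been decided in general.

We solve the problem for all regular rings and all acyclic quivers. It costs little more to allow ring spectra as coefficients. Write $\Perf(R)^Q$ for the stable $\infty$-category of coherent representations of $Q$ in perfect $R$-modules; for an ordinary regular ring its homotopy category is $\Db(RQ)$. If $\pi_*R$ is even and regular of dimension $d$ (Definition~\ref{def:regular}), we prove (Theorem~\ref{theo:quivers})
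\begin{equation}\label{eq:main}
\dim \Perf(R)^Q=
\begin{cases}
d & \text{if every component of $Q$ is Dynkin,}\\
d+1 & \text{otherwise.}
\end{cases}
\end{equation}
Thus a Dynkin quiver adds nothing to the dimension of its coefficients, although it does add to their global dimension. Among finite posets this phenomenon has a numerical characterization. For a nonempty finite poset $X$ one always has $\dim\Perf(R)^X\geq d$, and the following are equivalent (Theorem~\ref{theo:posets}):
\begin{enumerate}[(a)]
\item $\dim\Perf(R)^X=d$.
\item The quadratic form $\sum_{x\leq y}v_xv_y$ is positive definite.
\item $X$ has the same representations in finite spectra as a disjoint union of Dynkin quivers.
\end{enumerate}

The two inequalities in \eqref{eq:main} have independent proofs, and each holds in greater generality. For the upper bound we do not need $R$ to be commutative: if $Q$ is Dynkin and $\pi_*R$ is right noetherian, then
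\[
\dim\Perf(R)^Q\ \leq\ \operatorname{gl.dim}\pi_*R
\]
(Theorem~\ref{theo:upper}). We use Sánchez's coherent Auslander--Reiten diagrams \cite{San25}, which extend work of Groth and Stovicek in type $A$ \cite{GS16}, to attach to a representation one graded $\pi_*R$-module for each positive root. Over a field these modules count the indecomposable summands. In general they behave exactly under syzygies, so that their projective dimension bounds the number of cones. The closest earlier arguments that we know are the universal coefficient theorems of Meyer and Nest \cite{MN12} and of Dell'Ambrogio, Stevenson and Stovicek \cite{DSS17}. There, exact modules over a suitable category of test objects are shown to have projective dimension at most one, and our proof uses the same mechanism.

For the lower bound we show that if a noetherian ring $S$ acts on a triangulated category $\T$ with finitely generated Hom modules, then
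\[
\dim\T\ \geq\ \dim S/\p+\dim\T_\p
\]
for every prime $\p$ (Theorem~\ref{theo:lower}). The use of Koszul objects to produce ghost maps is due to Bergh, Iyengar, Krause and Oppermann \cite{BIKO10}, and sharp bounds for commutative rings and schemes were obtained by Olander \cite{Ola23b} and Mifune \cite{Mif25}. What we need in addition is that the ghosts coming from the base can be composed with those coming from the fibre. We do not compute the exact dimension for all posets; see Question~\ref{ques}.

The paper is organized as follows. Section~\ref{sec:prelim} recalls ghost maps and fixes the categories of representations. In Section~\ref{sec:AR} we describe the objects of the Auslander--Reiten quiver over the sphere spectrum and the maps between them. Section~\ref{sec:upper} uses these objects to prove the upper bound, and Section~\ref{sec:lower} proves the lower bound. In Section~\ref{sec:main} we combine the two, treat posets, and give examples.

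\section{Preliminaries on generation and representations}\label{sec:prelim}

\subsection{Rouquier dimension and ghosts}
Let $\T$ be a triangulated category and put $\Hom_*(X,Y)=\bigoplus_n\Hom(\Sigma^nX,Y)$. For $G\in\T$, let $\langle G\rangle_0=0$ and let $\langle G\rangle_1$ consist of the summands of finite sums of shifts of $G$. Inductively, $\langle G\rangle_{n+1}$ consists of the summands of extensions of an object of $\langle G\rangle_1$ by an object of $\langle G\rangle_n$. An extension of objects of $\langle G\rangle_m$ and $\langle G\rangle_n$ lies in $\langle G\rangle_{m+n}$.

\begin{defi}[\cite{Rou08}]
The \emph{dimension} $\dim\T$ is the least $n\geq0$ such that $\T=\langle G\rangle_{n+1}$ for some $G$. The dimension of a stable $\infty$-category is that of its homotopy category.
\end{defi}

An essentially surjective exact functor cannot increase the dimension, and the dimension of a finite product is the maximum over its factors. A morphism $f$ is a \emph{$G$-ghost} if $\Hom_*(G,f)=0$. The next lemma is standard \cite{Chr98,Rou08,KK06}.

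\begin{lemm}\label{lemm:ghost}
Let $G,X\in\T$.
\begin{enumerate}
\item If $X\in\langle G\rangle_n$, then every composite of $n$ $G$-ghosts with source $X$ is zero.
\item Suppose that $\Hom_*(G,Y)$ is finitely generated over $\End_*(G)$ for all $Y$. For every $n$ there is a composite of $n$ $G$-ghosts with source $X$ whose fibre lies in $\langle G\rangle_n$.
\item Suppose that $\T$ is idempotent complete and that $\Hom_*(G,-)$ detects zero objects. If $\Hom_*(G,X)$ has a resolution of length $n$ by finitely generated graded projective $\End_*(G)$-modules, then $X\in\langle G\rangle_{n+1}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part (1) follows by induction on $n$. For (2), generators of $\Hom_*(G,X)$ define a map $P\to X$ with $P\in\langle G\rangle_1$, and the map from $X$ to its cone is a ghost. Repeat this and use the octahedral axiom. For (3), realize the first projective of the resolution by such a map $P\to X$. Its fibre realizes the first syzygy, and we conclude by induction.
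\end{proof}

\subsection{Perfect representations}
We use the language of \cite{Lur17}. We write $\fSp$ for finite spectra, $\Sph$ for the sphere and $\map$ for mapping spectra. For an $\mathbb{E}_1$-ring $R$, we write $\Perf(R)$ for perfect right $R$-modules. Ordinary rings are identified with their Eilenberg--MacLane spectra.

A \emph{shape} $K$ is a finite poset or the path category of a finite acyclic quiver. For a stable $\infty$-category $\C$ put $\C^K=\mathsf{Fun}(K,\C)$. For $v\in K$, let $P_v\in\fSp^K$ corepresent evaluation at $v$. Its value at $u$ is a sum of copies of $\Sph$ indexed by the morphisms $v\to u$. We use the following standard properties (see for instance \cite[\S3]{San25}).

The $\infty$-category $\Perf(R)^K$ consists of the compact objects of $\mathsf{Mod}_R^K\simeq\Sp^K\otimes\mathsf{Mod}_R$, and it is the thick subcategory generated by the objects $R\otimes P_v$. In particular, an equivalence $\fSp^K\simeq\fSp^{K'}$ induces an equivalence $\Perf(R)^K\simeq\Perf(R)^{K'}$. For $P,P'\in\fSp^K$ we have
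\[
\map(R\otimes P,R\otimes P')\simeq R\otimes\map(P,P').
\]
For an ordinary ring $R$, the homotopy category of $\Perf(R)^K$ is the perfect derived category of the path or incidence algebra $RK$.

\begin{lemm}\label{lemm:easy}
Suppose that $\Gamma=\pi_*R$ is right noetherian of graded right global dimension at most $d$, and let $Q$ be a finite acyclic quiver. Then $\Perf(R)^Q\simeq\Perf(R')$ for an $\mathbb{E}_1$-ring $R'$ such that $\pi_*R'$ is right noetherian of graded right global dimension at most $d+1$. In particular, $\dim\Perf(R)^Q\leq d+1$.
\end{lemm}
\begin{proof}
Take $R'$ to be the endomorphism ring of $\bigoplus_vR\otimes P_v$ and apply \cite[Theorem 7.1.2.1]{Lur17}. Graded $\pi_*R'$-modules are representations of $Q$ in graded $\Gamma$-modules. The standard two-term resolution of a representation by induced ones gives the bound on the global dimension. The last claim is Lemma~\ref{lemm:ghost}(3).
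\end{proof}

\subsection{Regular coefficients}

\begin{defi}\label{def:regular}
A nonzero $\mathbb{E}_\infty$-ring $R$ is \emph{regular of dimension $d$} if $S=\pi_*R$ is a regular noetherian ring concentrated in even degrees and $d<\infty$ is the maximal height of a homogeneous prime of $S$. An \emph{even field} is a nonzero $\mathbb{E}_\infty$-ring whose homotopy is even and in which every nonzero homogeneous element is invertible.
\end{defi}

An ordinary regular ring of Krull dimension $d$ is regular of dimension $d$ in this sense, and an even field is regular of dimension $0$.

Let $R$ be regular of dimension $d$. The non-free locus of a finitely generated graded $S$-module is defined by a homogeneous ideal, so it is empty if it contains no homogeneous prime. Applying this to $d$-th syzygies shows that $S$ has graded global dimension at most $d$. Moreover, by \cite[Theorem 1.5.8]{BH98} there is a chain of homogeneous primes
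\begin{equation}\label{eq:chain}
\p_0\subsetneq\p_1\subsetneq\dots\subsetneq\p_d ,
\end{equation}
and $\p_0$ is then minimal. Since $S$ is reduced, inverting the homogeneous elements outside $\p_0$ turns $R$ into an even field.

\section{Auslander--Reiten objects over the sphere}\label{sec:AR}

In this section we lift the Auslander--Reiten quiver of a Dynkin quiver to finite spectra, and we check that the lifted objects interact as they do over a field. Throughout, $Q$ is a connected finite acyclic quiver.

\subsection{Mesh cofibre sequences}
The repetitive quiver $\ZQ$ has vertices $(n,v)\in\Z\times Q_0$. For each arrow $v\to w$ of $Q$ it has arrows $(n,v)\to(n,w)$ and $(n,w)\to(n+1,v)$. Its translation is $\tau(n,v)=(n-1,v)$, and we identify $Q$ with $\{0\}\times Q$.

\begin{fact}[{\cite[\S\S5--6]{San25}}]\label{fact:mesh}
Let $\C$ be a stable $\infty$-category. Every $Y\in\C^Q$ extends to a diagram $\widetilde Y\colon\ZQ\to\C$ equipped with cofibre sequences
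\[
\widetilde Y_{\tau z}\longrightarrow\bigoplus_{y\to z}\widetilde Y_y\longrightarrow\widetilde Y_z\qquad(z\in\ZQ),
\]
functorially in $Y$ and naturally in exact functors. There is an autoequivalence $t$ of $\C^Q$ with $\widetilde{(tY)}_z\simeq\widetilde Y_{\tau z}$.
\end{fact}

\begin{cons}\label{cons:P}
Take $\C=\Sp$. The functor $Y\mapsto\widetilde Y_z$ is obtained from evaluations at vertices of $Q$ by finitely many sums, fibres and cofibres. It is therefore corepresented by an object $P_z\in\fSp^Q$, and we get cofibre sequences
\begin{equation}\label{eq:mesh}
P_z\longrightarrow\bigoplus_{y\to z}P_y\longrightarrow P_{\tau z}.
\end{equation}
A power of $t$ carries any $P_z$ to some $P_v$ with $v\in Q_0$. In particular, $\map(P_z,P_z)\simeq\Sph$.
\end{cons}

Over a field this construction gives the classical objects \cite[\S5]{San25}. We record what we need from the theorems of Gabriel and Happel; see \cite{Hap88,Rin84}.

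\begin{fact}\label{fact:field}
Let $k$ be a field. The objects $k\otimes P_z$, for $z\in\ZQ$, form without repetition the Auslander--Reiten component of $\Db(kQ)$ containing the projectives, and \eqref{eq:mesh} becomes an Auslander--Reiten triangle. Moreover:
\begin{enumerate}
\item If $Q$ is not Dynkin, this component contains modules of unbounded length.
\item If $Q$ is Dynkin, it contains all indecomposable objects. The indecomposable modules correspond bijectively to the positive roots through their dimension vectors. There is no cycle of nonzero non-isomorphisms between them, and for any two of them at least one of $\Hom$ and $\mathrm{Ext}^1$ vanishes.
\end{enumerate}
\end{fact}

\subsection{The Dynkin case}
Assume now that $Q$ is Dynkin. We repeatedly use two properties of a finite spectrum. If its homology over every field is concentrated in one fixed degree $j$, then its integral homology is free and it is a finite sum of copies of $\Sigma^j\Sph$. If its homology over every $\mathbb{F}_p$ vanishes, then it is zero.

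Call $E\in\fSp^Q$ \emph{exceptional} if $\map(E,E)\simeq\Sph$. Then $k\otimes E$ is indecomposable for every field $k$, so it is a shifted module. The shift does not depend on $k$, because a degree in which the rational homology of $E$ is nonzero also carries nonzero $\mathbb{F}_p$-homology. We call this shift the \emph{degree} of $E$. The dimension vector of the module is also independent of $k$, being given up to sign by Euler characteristics.

\begin{nota}
Let $I$ be the set of $x\in\ZQ$ such that $P_x$ has degree $0$. It is finite and contains $Q_0$. For every field $k$, the objects $k\otimes P_x$ with $x\in I$ are the indecomposable $kQ$-modules, each occurring once.
\end{nota}

\begin{prop}\label{prop:AR}
Let $Q$ be Dynkin.
\begin{enumerate}
\item For $z,x\in I$, the spectrum $\map(P_z,P_x)$ is a finite sum of copies of $\Sigma^j\Sph$ for a single $j\in\{0,-1\}$. We call the elements of $\pi_j\map(P_z,P_x)$ \emph{basic classes}.
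\item Every exceptional object of $\fSp^Q$ is equivalent to $\Sigma^nP_x$ for some $x\in I$ and $n\in\Z$.
\item For $z\neq x$ in $I$, every basic class from $P_z$ to $P_x$ factors through the map $P_z\to\bigoplus_{y\to z}P_y$. For an arrow $y\to z$, the object $P_y$ is not a shift of $P_z$.
\item Consider a composite of basic classes along a sequence $z_0,\dots,z_N$ in $I$ with $z_i\neq z_{i+1}$ and $N\geq1$. It vanishes if $z_0=z_N$ or if $N\geq2|I|$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The $k$-homology of $\map(P_z,P_x)$ is $\Hom(k\otimes P_z,k\otimes P_x)$ in degree $0$ and the corresponding $\mathrm{Ext}^1$ in degree $-1$. One of the two vanishes. Both are therefore determined by the Euler form, which is independent of $k$.

(2) After a shift, $E$ has degree $0$. Let $x\in I$ have the same dimension vector, so that $k\otimes E\cong k\otimes P_x$ for all $k$. Then $\map(P_x,E)$ has $k$-homology $k$ in degree $0$, and hence is equivalent to $\Sph$. A generator $f\colon P_x\to E$ is nonzero over every $\mathbb{F}_p$, so it is invertible there. Its cofibre is finite at each vertex and has no $\mathbb{F}_p$-homology, so it is zero.

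(3) By the Auslander--Reiten property, the map
\[
\bigoplus_{y\to z}\map(P_y,P_x)\longrightarrow\map(P_z,P_x)
\]
is surjective on homology over every field. By (1) and (2), its source and target are finite sums of spheres. It is thus surjective on integral homology. The Hurewicz map is surjective for the source, and it is bijective in degree $j$ for the target. This proves the first claim. For the second, $k\otimes P_z\to k\otimes P_y$ is a nonzero non-isomorphism, whereas the graded endomorphism ring of $k\otimes P_z$ is $k$.

(4) We may assume that all the classes are nonzero. By Fact~\ref{fact:field}(2), the classes of degree $0$ cannot form a cycle. If $z_0=z_N$, the composite therefore lies in a negative homotopy group of $\Sph$, and vanishes. If two of the classes have degree $-1$, the composite has degree at most $-2$, and vanishes by (1). Otherwise the classes of degree $0$ form at most two consecutive runs, each of length at most $|I|-1$. This forces $N\leq2|I|-1$.
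\end{proof}

\section{Resolutions by Auslander--Reiten objects}\label{sec:upper}

The goal of this section is the following bound, which improves Lemma~\ref{lemm:easy} by one in the Dynkin case.

\begin{theo}\label{theo:upper}
Let $Q$ be a Dynkin quiver and $R$ an $\mathbb{E}_1$-ring. Suppose that $\Gamma=\pi_*R$ is right noetherian of graded right global dimension at most $d$, and put $G=\bigoplus_{x\in I}R\otimes P_x$. Then
\[
\Perf(R)^Q=\langle G\rangle_{d+1}.
\]
In particular, $\dim\Perf(R)^Q\leq d$.
\end{theo}

We keep these hypotheses for the rest of the section. The proof rests on an invariant that replaces the multiplicity of an indecomposable summand.

\begin{cons}
For $Y\in\Perf(R)^Q$ and $z\in\ZQ$, put
\[
H_z(Y)=\Hom_*(R\otimes P_z,Y).
\]
This is a finitely generated graded $\Gamma$-module. A basic class $a$ from $P_z$ to $P_x$ induces a $\Gamma$-linear map $a^*\colon H_x(Y)\to H_z(Y)$. For $z\in I$, the \emph{top of $Y$ at $z$} is
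\[
T_z(Y)=H_z(Y)\Big/\sum_{x\in I\setminus\{z\}}\ \sum_{a}\ a^*H_x(Y),
\]
where $a$ runs through the basic classes from $P_z$ to $P_x$.
\end{cons}

\begin{lemm}\label{lemm:tops}
The functors $T_z$, for $z\in I$, have the following properties.
\begin{enumerate}
\item Let $N$ be a summand of a finite sum of shifts of $R$, and let $x\in I$. Then $T_z(N\otimes P_x)$ is $\pi_*N$ if $z=x$, and is zero otherwise.
\item If $T_z(f)$ is surjective for all $z\in I$, then $H_y(f)$ is surjective for all $y\in\ZQ$. In particular, if all tops of $Y$ vanish, then $Y=0$.
\item Let $Y'\to Y\to Y''$ be a cofibre sequence such that $H_y(Y)\to H_y(Y'')$ is surjective for all $y\in\ZQ$. Then the sequence
\[
0\longrightarrow T_z(Y')\longrightarrow T_z(Y)\longrightarrow T_z(Y'')\longrightarrow0
\]
is exact for every $z\in I$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) By additivity we may take $N=R$. By Proposition~\ref{prop:AR}(1), the module $H_z(R\otimes P_x)$ is generated by the basic classes $a=a^*(\mathrm{id})$. This settles the case $z\neq x$. If $z=x$, then $H_z(R\otimes P_z)=\Gamma$. The submodule that we divide by is generated by composites of two basic classes starting and ending at $z$, and these vanish by Proposition~\ref{prop:AR}(4).

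(2) Let $C_z$ be the cokernel of $H_z(f)$. The hypothesis says that $C_z=\sum_{x\neq z}\sum_aa^*C_x$ for every $z\in I$. Iterating this equality $2|I|$ times and applying Proposition~\ref{prop:AR}(4), we get $C_z=0$ for $z\in I$. Every $P_y$ is a shift of some $P_z$ with $z\in I$, so $C_y=0$ for all $y$. For the last claim take $f\colon0\to Y$ and recall that $Q_0\subset I$.

(3) For any $W$, the cofibre sequence \eqref{eq:mesh} gives a complex
\begin{equation}\label{eq:complex}
H_{\tau z}(W)\longrightarrow\bigoplus_{y\to z}H_y(W)\longrightarrow H_z(W)
\end{equation}
which is exact in the middle. We claim that its cokernel on the right is $T_z(W)$.

By Proposition~\ref{prop:AR}(3), each submodule $a^*H_x(W)$ with $x\neq z$ lies in the image of the second map. Conversely, for $y\to z$ we have $P_y\simeq\Sigma^nP_x$ with $x\in I\setminus\{z\}$. The map $P_z\to P_y$ is then a $\pi_*\Sph$-linear combination of basic classes from $P_z$ to $P_x$. Hence the image of $H_y(W)$ lies in $\sum_aa^*H_x(W)$, and the claim follows.

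By hypothesis, the complexes \eqref{eq:complex} for $W=Y',Y,Y''$ form a short exact sequence. The middle homology for $Y''$ vanishes, so the long exact homology sequence gives the result.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{theo:upper})]
We show by induction on $n$ that if every $T_z(Y)$ has projective dimension at most $n$, then $Y\in\langle G\rangle_{n+1}$. Taking $n=d$ proves the theorem.

For each $z\in I$ choose a surjection $F_z\to T_z(Y)$ from a finitely generated graded projective $\Gamma$-module. If $n=0$, choose the identity. Write $F_z=\pi_*N_z$, where $N_z$ is a summand of a finite sum of shifts of $R$. By projectivity the surjection lifts to a map $F_z\to H_z(Y)$, and this lift is realized by a morphism $N_z\otimes P_z\to Y$. Form the cofibre sequence
\[
Y'\longrightarrow P=\bigoplus_{z\in I}N_z\otimes P_z\longrightarrow Y ,
\]
and note that $P\in\langle G\rangle_1$.

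By Lemma~\ref{lemm:tops}(1), the map $T_z(P)\to T_z(Y)$ is the chosen surjection $F_z\to T_z(Y)$. Parts (2) and (3) of that lemma then identify $T_z(Y')$ with its kernel. If $n=0$, all these kernels vanish, so $Y'=0$ and $Y\simeq P$. If $n>0$, they have projective dimension at most $n-1$. Then $Y'\in\langle G\rangle_n$ by induction, and so $Y\in\langle G\rangle_{n+1}$.
\end{proof}

\section{Ghosts along chains of primes}\label{sec:lower}

In this section $S$ is a commutative noetherian graded ring concentrated in even degrees, acting centrally on a triangulated category $\T$. We assume that every $\Hom_*(X,Y)$ is a finitely generated $S$-module.

Let $\p$ be a homogeneous prime. A \emph{localization of $\T$ at $\p$} is an exact $S$-linear functor $L\colon\T\to\T'$ with two properties. First, it identifies $\Hom_*(LX,LY)$ with the homogeneous localization of $\Hom_*(X,Y)$ at $\p$. Second, every object of $\T'$ is a summand of some $LX$.

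A homogeneous element of a graded module has a homogeneous annihilator. It therefore survives in the homogeneous localization at $\p$ if and only if it survives in the ordinary one. In that case we say that it is \emph{nonzero at $\p$}.

\begin{theo}\label{theo:lower}
Let $\p=\p_0\subsetneq\dots\subsetneq\p_\ell$ be homogeneous primes of $S$, and let $L\colon\T\to\T'$ be a localization at $\p$ with $\T'\neq0$. Then
\[
\dim\T\ \geq\ \ell+\dim\T'.
\]
\end{theo}

Each inclusion of primes contributes one ghost, by the following lemma.

\begin{lemm}\label{lemm:step}
Let $\p\subsetneq\q$ be homogeneous primes and $G\in\T$. If $\varphi\colon X\to Y$ is nonzero at $\p$, then there is a $G$-ghost $g\colon W\to X$ such that $\varphi g$ is nonzero at $\q$.
\end{lemm}
\begin{proof}
We suppress shifts from the notation. Choose a homogeneous element $s\in\q\setminus\p$. Since $\Hom_*(G,X)$ is finitely generated, its $s$-power torsion is annihilated by some $s^a$.

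Put $H=\Hom_*(X,Y)$. The element $s^a\varphi$ is nonzero at $\p$, and hence at $\q$. By Krull's intersection theorem there is an $N$ such that $s^a\varphi\notin s^NH_\q$. Complete $s^N$ to a triangle
\[
W\xrightarrow{\ w\ }X\xrightarrow{\ s^N\ }X\longrightarrow\Sigma W,
\]
and put $g=s^aw$.

The image of $\Hom_*(G,w)$ is annihilated by $s^N$, and therefore by $s^a$. So $g$ is a ghost. On the other hand, the kernel of $w^*\colon H_\q\to\Hom_*(W,Y)_\q$ is $s^NH_\q$. Hence $\varphi g=w^*(s^a\varphi)$ is nonzero at $\q$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{theo:lower})]
Suppose that $\T=\langle G\rangle_{n+1}$, and let $r$ be an integer with $0\leq r\leq\dim\T'$. Then $\T'\neq\langle LG\rangle_r$. As $\langle LG\rangle_r$ is closed under summands, there is an $X\in\T$ with $LX\notin\langle LG\rangle_r$.

By Lemma~\ref{lemm:ghost}(2) there is a composite $\varphi$ of $r$ $G$-ghosts with source $X$ and fibre in $\langle G\rangle_r$; for $r=0$ it is the identity. If $L\varphi$ were zero, then $LX$ would be a summand of the fibre of $L\varphi$, which lies in $\langle LG\rangle_r$. Thus $\varphi$ is nonzero at $\p$.

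Applying Lemma~\ref{lemm:step} $\ell$ times, we obtain a nonzero composite of $r+\ell$ ghosts. By Lemma~\ref{lemm:ghost}(1), this forces $r+\ell\leq n$.
\end{proof}

\begin{coro}\label{coro:lower}
Let $R$ be regular of dimension $d$, and let $F$ be the even field obtained by localizing $R$ at the prime $\p_0$ of \eqref{eq:chain}. For every nonempty shape $K$,
\[
\dim\Perf(R)^K\ \geq\ d+\dim\Perf(F)^K.
\]
\end{coro}
\begin{proof}
The ring $\pi_*R$ acts centrally on $\Perf(R)^K$. The Hom modules are finitely generated, because this holds when the source is some $R\otimes P_v$. Since all objects are compact, the functor $L=F\otimes_R-$ localizes Hom modules at $\p_0$.

In particular, every morphism $LX\to LY$ is a unit multiple of one coming from $\Perf(R)^K$. The essential image of $L$ is therefore closed under cones, and it contains the generators $F\otimes P_v$. So every object of $\Perf(F)^K$ is a summand of some $LX$, and Theorem~\ref{theo:lower} applies.
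\end{proof}

\section{The dimension of quivers and posets}\label{sec:main}

By Corollary~\ref{coro:lower}, it remains to recognize the shapes that have dimension zero over an even field $F$. For $Y\in\Perf(F)^K$, define the \emph{rank} of $Y$ to be $\sum_{v\in K}\dim_{\pi_*F}\pi_*Y_v$.

\begin{lemm}\label{lemm:rank}
If $\Perf(F)^K$ contains objects of unbounded rank whose degree zero endomorphism rings are local, then $\dim\Perf(F)^K\geq1$.
\end{lemm}
\begin{proof}
Suppose that every object lies in $\langle G\rangle_1$, and let $Y$ have a local endomorphism ring. The identity of $Y$ is a sum of maps factoring through shifts of $G$, and one of these maps must be invertible. So $Y$ is a summand of a single shift of $G$, and its rank is at most that of $G$.
\end{proof}

\subsection{Quivers}

\begin{theo}\label{theo:quivers}
Let $R$ be regular of dimension $d$ and let $Q$ be a nonempty finite acyclic quiver. Then $\dim\Perf(R)^Q=d$ if every connected component of $Q$ is Dynkin, and $\dim\Perf(R)^Q=d+1$ otherwise.
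\end{theo}
\begin{proof}
We may assume that $Q$ is connected. By Corollary~\ref{coro:lower} and Lemma~\ref{lemm:easy}, the dimension is $d$ or $d+1$. If $Q$ is Dynkin, it is $d$ by Theorem~\ref{theo:upper}.

Suppose that $Q$ is not Dynkin, and let $F$ be as in Corollary~\ref{coro:lower}. For $z\in\ZQ$, the object $F\otimes P_z$ has degree zero endomorphism ring $\pi_0F$, which is a field. For a finite spectrum $A$, the even rank minus the odd rank of $\pi_*(F\otimes A)$ is the Euler characteristic $\chi(A)$, by induction on cells. Hence the rank of $F\otimes P_z$ is at least $\sum_v|\chi((P_z)_v)|$. This sum is unbounded in $z$ by Fact~\ref{fact:field}(1). Lemma~\ref{lemm:rank} and Corollary~\ref{coro:lower} now give $\dim\Perf(R)^Q\geq d+1$.
\end{proof}

\subsection{Posets}
Let $X$ be a finite poset. The classes $[P_x]$ form a basis of $K_0(\fSp^X)$, and in this basis the Euler form $[Y]\mapsto\chi(\map(Y,Y))$ is
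\[
q_X(v)=\sum_{x\leq y}v_xv_y .
\]
We say that $X$ is of \emph{Dynkin type} if $\fSp^X\simeq\fSp^Q$ for a disjoint union $Q$ of Dynkin quivers.

\begin{theo}\label{theo:posets}
Let $R$ be regular of dimension $d$ and let $X$ be a nonempty finite poset. Then $\dim\Perf(R)^X\geq d$, and the following are equivalent:
\begin{enumerate}
\item $\dim\Perf(R)^X=d$.
\item $q_X$ is positive definite.
\item $X$ is of Dynkin type.
\end{enumerate}
\end{theo}

The main step is the next proposition. Over a field, the relation between positivity of the Euler form and derived Dynkin type is classical (see \cite{BP99}). We need the equivalence over the sphere.

\begin{prop}\label{prop:dynkin}
Let $X$ be a finite poset. Suppose either that $q_X$ is positive definite, or that $\dim\Perf(F)^X=0$ for some even field $F$. Then $X$ is of Dynkin type, and every connected component of $X$ is weakly contractible.
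\end{prop}
\begin{proof}
Both hypotheses pass to full subposets. For the first, restrict the form. For the second, restriction of diagrams is essentially surjective, since Kan extension provides a section.

We argue by induction on $|X|$, the empty case being trivial. Let $m$ be a minimal element, and put
\[
X'=X\setminus\{m\},\qquad U=\{x\in X\mid x>m\}.
\]
Let $U_1,\dots,U_r$ be the connected components of $U$. The nerve of $X$ is the union of the nerve of $X'$ and the cone on the nerve of $U$, glued along the nerve of $U$. By induction, the components of $X'$ and of $U$ are weakly contractible. So the nerve of $X$ has the homotopy type of a graph $B$. The vertices of $B$ are $m$ and the components of $X'$, and there is one edge for each $U_i$.

\emph{Step 1: $B$ is a forest.} Suppose that a component $B_0$ of $B$ contains a cycle. Let $c\in\fSp^X$ be the diagram with constant value $\Sph$ on the corresponding component of $X$ and value $0$ elsewhere. Then $[c]\neq0$ and $\chi(\map(c,c))=\chi(B_0)\leq0$. This contradicts the first hypothesis.

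Under the second hypothesis, choose free generators of $\pi_1B_0$. Let $L_n$ be the local system on $B_0$ with fibre $F^n$ in which the first generator acts by a unipotent Jordan block and the others act trivially. Local systems form a full subcategory of $\Perf(F)^X$. The endomorphism spectrum of $L_n$ is the fibre of a map from $\map(F^n,F^n)$ to a finite sum of copies of itself, one for each generator. Since $\pi_1F=0$, the degree zero endomorphism ring of $L_n$ is the centralizer of the Jordan block. This is the local ring $(\pi_0F)[u]/(u^n)$. The rank of $L_n$ is at least $n$, so Lemma~\ref{lemm:rank} gives a contradiction.

Thus the components of $X$ are weakly contractible, and the $U_i$ lie in pairwise distinct components of $X'$.

\emph{Step 2: gluing.} By the description of its nerve, a diagram on $X$ amounts to a diagram $Y$ on $X'$, a finite spectrum $A$, and a map $A\to\lim_UY$. More precisely, $\fSp^X$ is the pullback of
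\begin{equation}\label{eq:gluing}
\fSp^{X'}\xrightarrow{\ \lim_U\ }\fSp\xleftarrow{\ \mathrm{target}\ }\fSp^{\Delta^1}.
\end{equation}
Let $E_i\in\fSp^{X'}$ be the left Kan extension of the constant diagram $\Sph$ on $U_i$. Then
\[
\lim\nolimits_UY\simeq\bigoplus_i\map(E_i,Y).
\]
Each $E_i$ is exceptional, because $U_i$ is weakly contractible and Kan extension along a full inclusion is fully faithful.

Apply the inductive hypothesis to each component of $X'$ separately. We obtain an equivalence $\fSp^{X'}\simeq\fSp^{Q'}$, where $Q'$ is a disjoint union of Dynkin quivers. Each $E_i$ is indecomposable, so its image is supported on one component of $Q'$. By Step 1 these components are pairwise distinct.

By Proposition~\ref{prop:AR}(2) and Construction~\ref{cons:P}, we can compose the equivalence, on each of these components, with a shift and a power of $t$ so that $E_i$ is sent to $P_{v_i}$ for a vertex $v_i$ of $Q'$. The left map in \eqref{eq:gluing} then becomes $Y\mapsto\bigoplus_iY_{v_i}$. The resulting pullback is $\fSp^{Q}$, where $Q$ is obtained from $Q'$ by adding a source $m$ and arrows $m\to v_i$. Hence $\fSp^X\simeq\fSp^Q$.

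\emph{Step 3: the components of $Q$ are Dynkin.} Under the first hypothesis, the Euler form of $Q$ is positive definite, because it is isometric to $q_X$. Under the second, $\dim\Perf(F)^Q=0$, and we apply Theorem~\ref{theo:quivers} with $R=F$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{theo:posets})]
The inequality is part of Corollary~\ref{coro:lower}. If (1) holds, the same corollary gives $\dim\Perf(F)^X=0$. So each of (1) and (2) implies (3), by Proposition~\ref{prop:dynkin}. Conversely, (3) implies (1) by Theorem~\ref{theo:quivers}. It also implies (2), since an equivalence preserves the Euler form.
\end{proof}

\begin{examples}
\begin{enumerate}
\item For a connected acyclic quiver $Q$, the derived category of its integral representations has dimension $1$ if $Q$ is Dynkin and $2$ otherwise. In the Dynkin case, the proof of Theorem~\ref{theo:upper} shows more. Every bounded complex of finitely generated integral representations is the cone of a map between two finite sums of shifts of the lattices $\Z\otimes P_x$, and there is one such lattice for each positive root.
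\item The ring spectra $KU$, $ku$ and the Lubin--Tate spectrum $E_n$ are regular of dimensions $1$, $2$ and $n$. For example, $\dim\Perf(E_n)^Q$ equals $n$ for Dynkin $Q$ and $n+1$ for every other connected acyclic quiver.
\item Let $X$ be the product of two chains with $a$ and $b$ elements, where $a\leq b$. Lemma~\ref{lemm:easy} for one factor and Theorem~\ref{theo:upper} for the other give $\dim\Perf(R)^X\leq d+1$. Here we use that Theorem~\ref{theo:upper} allows noncommutative coefficients. The form $q_X$ is positive definite exactly when $a=1$ or $(a,b)\in\{(2,2),(2,3),(2,4)\}$, corresponding to the types $A_b$, $D_4$, $E_6$ and $E_8$ (cf.\ \cite{Lad13}). So the dimension is $d$ in these cases and $d+1$ for all other grids. For comparison, when $a\geq2$ the global dimension of the incidence algebra over an ordinary ring $R$ is $d+2$.
\end{enumerate}
\end{examples}

In all of these examples the inequality of Corollary~\ref{coro:lower} is an equality. For general posets the dimension of a fibre might depend on its characteristic, so we ask the following.

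\begin{ques}\label{ques}
Let $X$ be a finite poset and $R$ a regular domain of dimension $d$ that contains a field. If $F$ is the fraction field of $R$, is $\dim\Db(RX)$ equal to $d+\dim\Db(FX)$?
\end{ques}

\end{document}
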